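\documentclass[aps,pra,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{Time-optimal quantum information transfer with many flux qubits
coupled to a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to leading order, how fast a state can be transferred between
two four-level flux qubits that share a cavity with $N$ other qubits. Only
resonant qubit-cavity interaction and fast single-qubit pulses are allowed.
The shortest time is $(3/2+o(1))\ln N/G$, where $G\sim g\sqrt N$ is the
collective coupling, whereas schemes based on the two qubits alone take a
time of order $1/g$. We construct a procedure that attains this time, and
prove that a procedure faster by any fixed factor transmits no information
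in the limit of large $N$. Neither a parametric drive nor equal coupling
constants are needed, and the level spacings stay fixed.
\end{abstract}

\maketitle

\head{I. INTRODUCTION}

A microwave cavity can connect many superconducting qubits that have no
direct interaction with one another. Thousands of flux qubits have already
been coupled to a single resonator \cite{Kakuyanagi}. A group of $N$ such
qubits exchanges energy with the cavity at the collective rate $g\sqrt N$,
although each of them is coupled only at the rate $g$.

Quantum information transfer (QIT) from one chosen qubit to another is among
the basic tasks of such a device. Yang \cite{Yang} showed that two four-level
flux qubits can perform it with resonant interactions alone, in the time
$\pi/(2g_1)+\pi/(2g_2)+2\pi/\Omega$. Here $g_1,g_2$ are the qubit-cavity
couplings and $\Omega$ is the Rabi frequency of the pulses. For equal
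couplings and fast pulses this time is $\pi/g$. It is natural to ask whether
the collective rate can be made available to a single pair of qubits.

Several ways of gaining speed are known, each with a limitation. (i) A single
excitation shared by two qubits and a cavity moves in a three-level chain.
The minimum transfer time for such a chain with bounded couplings was found
in Ref.~\cite{Boscain}. For equal couplings it is $\pi/(\sqrt2g)$, which is
still of order $1/g$. (ii) Squeezing a bosonic mode amplifies its coupling to
qubits \cite{Xiong,Qin,Arenz,Burd}, but these schemes require a parametric
drive or a tunable element. (iii) Yin \cite{Yin1,Yin2} proposed to obtain the
squeezing from $N$ ancilla qubits. For programmable all-to-all couplings of
unit strength, Ref.~\cite{Yin2} proves that a two-qubit gate can be done in
time $N^{-1+\delta}$ for any $\delta>0$. That proof uses engineered multibody
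couplings, and the two-body case is left open there. This is the work closest
to ours, and we take from it the idea of squeezing with ancillas. Lower
bounds of Lieb-Robinson type are also known, for long-range spin systems
\cite{Guo} and for spin-boson lattices \cite{Junemann}, but they do not give
the optimal transfer time in a cavity.

In this paper we keep the interactions of Ref.~\cite{Yang} and make use of
$N$ further qubits in the same cavity, with collective coupling $G$. We obtain
three results. (i) An explicit eight-step procedure performs QIT at any fixed
accuracy in time $O(\ln N/(g\sqrt N))$ and restores the cavity and the other
qubits. Its error bound holds at finite $N$. The gain over
Refs.~\cite{Yang,Boscain} is a factor of order $\sqrt N/\ln N$. (ii) A second
procedure takes the time $[\frac32\ln N+O(1)]/G$. (iii) No pulse sequence
improves the coefficient $3/2$. More precisely, the best average fidelity
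$F_N(\tau)$ attainable in time $\tau$ satisfies
\begin{equation}
\lim_{N\to\infty}F_N\!\left(\frac{c\ln N}{G}\right)=
\begin{cases}1/2,&0<c<3/2,\\ 1,&c>3/2.\end{cases}
\label{main}
\end{equation}
The value $1/2$ is what one obtains by doing nothing. All times are counted
from a product state with an empty cavity, so they include the preparation of
the squeezing.

Section II describes the interactions and the amplifier built from them.
Section III gives the two transfer procedures, and Sec.~IV proves the speed
limit. Experimental requirements are discussed in Sec.~V, and Sec.~VI
concludes.

\head{II. BASIC THEORY}

Each qubit has four levels $\ket0,\ket1,\ket2,\ket3$, of which $\ket0$ and
$\ket1$ are the logic states. Qubit 1 is the sender, qubit 2 is the receiver,
and qubits $3,\dots,N+2$ are called auxiliary. The couplings satisfy
$g\le g_k\le\mu g$, with $\mu$ independent of $N$. We set $\hbar=1$ and
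\begin{equation}
G^2=\sum_{k\ge3}g_k^2,\qquad w=\frac{\mu^2}{N},\qquad
x=\frac{a+a^\dagger}{\sqrt2},\qquad p=\frac{a-a^\dagger}{i\sqrt2},
\end{equation}
where $a$ annihilates a cavity photon. Thus $g_k^2/G^2\le w$. Every physical
Hamiltonian below is linear in $x,p$ with matrix coefficients. Such operators
are essentially self-adjoint on the Schwartz space, and their unitary groups
preserve it. Identities involving unbounded operators are understood on that
space.

\head{A. Resonant interaction with the cavity and the pulses}

As in Ref.~\cite{Yang}, the cavity is resonant with the
$\ket2\leftrightarrow\ket3$ transition of each qubit and decoupled from all
other transitions. The rotating-wave Hamiltonian is
\begin{equation}
H=\sum_kg_k\,(a^\dagger L_k+aL_k^\dagger),
\label{H}
\end{equation}
with $L_k=\sigma_k^-=\ket2_k\!\bra3$. Resonant pulses generate every unitary
on the four levels of a qubit, up to a phase. We work in the limit of fast
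pulses. A \emph{procedure} is a finite sequence of such unitaries separated by
waiting periods, and its duration is the total waiting time.

The initial state is $\ket\psi_1\ket0_2\ket{0\cdots0}\ket0_c$, where $\ket\psi$
is a logic state. Let $\rho_2$ be the final state of qubit 2. We define
$F_N(\tau)$ as the supremum, over procedures of duration at most $\tau$, of
$\bra\psi\rho_2\ket\psi$ averaged over the Bloch sphere.

In the frame that follows the pulses, the Hamiltonian keeps the form
(\ref{H}) with $L_k=\ket v_k\!\bra{v'}$. The orthonormal pair $v,v'$ can be
chosen freely for each qubit and each waiting period. By Trotter's formula,
rapid switching among several choices produces the average Hamiltonian, as a
strong limit at fixed duration. Since $F_N$ is a supremum, we may use such
limits. Pulses of finite strength are limits of the same kind, so they are
also covered by the speed limit of Sec.~IV.

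Averaging $L_k$ with $-L_k$ decouples qubit $k$. For $j=1,2$, let $S_j$ be zero
or a Pauli operator $\ket v\!\bra{v'}+\ket{v'}\!\bra v$ on a two-dimensional
subspace of qubit $j$. Then $L_j=e^{i\phi}(g/g_j)S_j/2$ is an allowed average.
Decoupling the auxiliary qubits, we obtain in time $t_0$ the \emph{kick}
\begin{equation}
\exp(-igt_0Sy/\sqrt2),\qquad S=S_1+S_2,\qquad y\in\{\pm x,\pm p\}.
\label{kick}
\end{equation}

\head{B. Amplification by the auxiliary qubits}

Decouple qubits 1 and 2, and choose $L_k=\pm i\sigma_k^-$ for $k\ge3$. Waiting
for a time $|r|/G$ gives, for either sign of $r$,
\begin{equation}
W(r)=\exp[r(a^\dagger b^\dagger-ab)],\qquad
b^\dagger=\frac1G\sum_{k\ge3}g_k\sigma_k^- .
\end{equation}
An initial pulse prepares $\ket{\rm in}=\ket{3\cdots3}\ket0_c$, which is
annihilated by $a$ and $b$. It is well known that an inverted ensemble acts
approximately as a parametric amplifier \cite{Bonifacio}. We need an error
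bound that remains useful until $e^{2|r|}$ is a small fraction of $N$.

The auxiliary qubits stay in the span of $\ket2,\ket3$. Let $n_b$ count those
in level $\ket2$, and let $n_a=a^\dagger a$. Then
\begin{equation}
[b,b^\dagger]=1-2\nu,\qquad
0\le\nu=\sum_{k\ge3}\frac{g_k^2}{G^2}\ket2_k\!\bra2\le wn_b .
\end{equation}
By induction, $b^\dagger$ has norm at most $\sqrt{n+1}$ on the sector $n_b=n$.
Write $O(r)=W(-r)OW(r)$. The equations $da/dr=b^\dagger$ and
$db^\dagger/dr=a-2a\nu$ give the exact relation
\begin{equation}
a(r)=a\cosh r+b^\dagger\sinh r-2\int_0^r\sinh(r-s)\,(a\nu)(s)\,ds .
\label{ar}
\end{equation}

To bound the last term, put $m=n_a+n_b+1$, $f(m)=m^3+5m$, and
$\|\varphi\|_*^2=\bra\varphi f(m)\ket\varphi$. The operator
$a^\dagger b^\dagger$ raises $m$ by two and has norm at most $(m+1)/2$ on the
sector $m$. Also $f(m+2)-f(m)=6(m+1)^2+12$. If $\pi_m$ is the weight of sector
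$m$ in $W(s)\varphi$, then
\begin{equation}
\Big|\frac{d\langle f\rangle}{ds}\Big|
\le\sum_m[6(m+1)^3+12(m+1)]\frac{\pi_m+\pi_{m+2}}2
\le\sum_m(6m^3+30m)\pi_m=6\langle f\rangle .
\end{equation}
Hence $\|W(s)\varphi\|_*\le e^{3|s|}\|\varphi\|_*$. Since
$(n_a+1)n_b^2\le4m^3/27$, both $\|a\nu\varphi\|$ and
$\|a^\dagger\nu\varphi\|$ are at most $2w\|\varphi\|_*/\sqrt{27}$. The last
term of Eq.~(\ref{ar}), or its adjoint, therefore maps $\varphi$ to a vector
of norm at most
\begin{equation}
we^{3|r|}\|\varphi\|_*/\sqrt{27}.
\label{rem}
\end{equation}

We next compare $b$ with a true boson $B$, whose quadratures are $x_B,p_B$.
The norm $\|\cdot\|_*$ is defined for the modes $a,B$ in the same way. Let $J$
map the Fock state $\ket{n_a,n}$ of these modes to
$(a^\dagger)^{n_a}(b^\dagger)^n\ket{\rm in}/\sqrt{n_a!\,n!}$. This map increases
neither $\|\cdot\|$ nor $\|\cdot\|_*$, commutes with $a$ and $a^\dagger$, and
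satisfies $b^\dagger J=JB^\dagger$. Furthermore,
\[
b(b^\dagger)^n\ket{\rm in}=n(b^\dagger)^{n-1}\ket{\rm in}
-2\sum_{j=0}^{n-1}(b^\dagger)^{n-1-j}\nu(b^\dagger)^j\ket{\rm in},
\]
and the $j$th vector in the sum has norm at most $wj\sqrt{(n-1)!}$. Different
sectors are orthogonal, so
\begin{equation}
\|(bJ-JB)\varphi\|\le w\|\varphi\|_* .
\label{J}
\end{equation}

Now let $r\ge1$. An \emph{amplified kick} $\tilde E$ consists of $W(\pm r)$,
then the kick (\ref{kick}), then $W(\mp r)$. Dropping the last term of
Eq.~(\ref{ar}) and replacing $b$ by $B$ turns it into the ideal kick
\begin{equation}
E=e^{-i\lambda Sq},\qquad
\lambda=gt_0\sqrt{\tfrac12\cosh2r}\ \ge\ \tfrac12gt_0e^r .
\label{lam}
\end{equation}
With $u=\cosh r/\sqrt{\cosh2r}$ and $v=\sinh r/\sqrt{\cosh2r}$, the quadrature
$q$ can be any of
\begin{equation}
\begin{array}{lll}
Q_1=ux+vx_B,\quad&Q_2=up-vp_B,\quad&\text{if $W(r)$ is applied first},\\
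P_1=up+vp_B,&P_2=-ux+vx_B,&\text{if $W(-r)$ is applied first}.
\end{array}
\label{quad}
\end{equation}
Changing the sign of $S$ changes the sign of $\lambda$.

By Eqs.~(\ref{rem}) and (\ref{J}), the operator $y(\pm r)J-\sqrt{\cosh2r}\,Jq$
maps $\varphi$ to a vector of norm at most
$w(\sqrt{2/27}\,e^{3r}+\sinh r/\sqrt2)\|\varphi\|_*$. We insert this in
Duhamel's formula, and use $gt_0/\sqrt2\le\sqrt2|\lambda|e^{-r}$ and
$2/\sqrt{27}+e^{-2}/2<1/2$. The result is
\begin{equation}
\|(\tilde EJ-JE)\varphi\|\le\tfrac12\,we^{2r}\,|\lambda|\,\|S\|
\max_{0\le s\le1}\|e^{-is\lambda Sq}\varphi\|_* .
\label{err}
\end{equation}
For a sequence of kicks these errors add, and each is evaluated on the ideal
state. Equations (\ref{lam})--(\ref{err}) are all that Sec.~III needs about the
amplifier.

\head{III. REALIZING QIT WITH AUXILIARY QUBITS IN CAVITY QED}

Below, $\sigma_j^x$ and $\sigma_j^y$ are Pauli operators on the logic states of
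qubit $j$. Put $M_1=\sigma_1^x\sigma_2^x$ and $M_2=\sigma_1^y\sigma_2^y$. These
commute, and
\begin{equation}
e^{i\pi M_2/4}e^{i\pi M_1/4}\,(\alpha\ket0_1+\beta\ket1_1)\ket0_2
=\ket0_1(\alpha\ket0_2+i\beta\ket1_2).
\label{iswap}
\end{equation}
A pulse on qubit 2 removes the factor $i$. It is thus enough to realize the
iSWAP gate on the left of Eq.~(\ref{iswap}).

\head{A. An explicit procedure}

We use the geometric phase of a closed loop in phase space \cite{SM,Spiller},
with amplified kicks as the sides of the loop. Take $\lambda=\sqrt{\pi/8}$.

Step (i): Prepare $\ket{\rm in}$. With $S=\sigma_1^x+\sigma_2^x$, apply four
amplified kicks corresponding, in this order, to $e^{-i\lambda SQ_1}$,
$e^{-i\lambda SP_1}$, $e^{i\lambda SQ_1}$ and $e^{i\lambda SP_1}$. Since
$[Q_1,P_1]=i$, the ideal product is
$e^{i\lambda^2S^2}=e^{i\pi/4}e^{i\pi M_1/4}$.

Step (ii): Repeat the four kicks with $S=\sigma_1^y+\sigma_2^y$. Then correct the
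phase of qubit 2, and return the auxiliary qubits from $\ket3$ to $\ket0$ by a
pulse.

In the ideal evolution each loop begins and ends in the vacuum. For every
eigenvalue $0,\pm2$ of $S$, the two modes are at all times in a coherent state
with mean total occupation $\bar n\le4\lambda^2=\pi/2$. The Poisson moments give
\[
\|\varphi\|_*^2\le6+12(\pi/2)+6(\pi/2)^2+(\pi/2)^3<6.6^2 .
\]
By Eq.~(\ref{err}), the eight kicks produce an error in the state vector of at
most $8\times6.6\,\lambda we^{2r}<34we^{2r}$. The infidelity is at most the
square of this number.

Given $0<\varepsilon<1$, choose $e^{2r}=\sqrt\varepsilon/(34w)$. The condition
$r\ge1$ holds if $N\ge252\mu^2/\sqrt\varepsilon$. The duration is
$16r/G+8t_0$, with $t_0\le2\lambda e^{-r}/g$. Thus, for all such $N$, every input
is transferred with fidelity at least $1-\varepsilon$ in a time
\begin{equation}
\tau\le\frac1{g\sqrt N}
\left[8\ln\frac{\sqrt\varepsilon\,N}{34\mu^2}+59\mu\,\varepsilon^{-1/4}\right].
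\label{explicit}
\end{equation}
This fidelity refers to the whole system. It includes the return of the cavity
to the vacuum and of the auxiliary qubits to $\ket0$.

\head{B. The time-optimal procedure}

Each change between a $Q$ kick and a $P$ kick costs the time $2r/G$, which is
close to $\ln N/G$. In contrast, the amplifications between two successive $Q$
kicks cancel, and likewise for two $P$ kicks. We therefore look for a sequence
in which all $Q$ kicks precede all $P$ kicks. We first construct it in the
ideal model with $u=v=1/\sqrt2$. There $(Q_1,P_1)$ and $(Q_2,P_2)$ are two
independent canonical pairs, both initially in the vacuum.

Kicks and pulses can generate nonlinear functions of one quadrature
(cf.\ Ref.~\cite{Park}). Indeed, let $s^x,s^y,s^z$ be Pauli operators on any
two-dimensional subspace of a qubit. For real $\omega$,
\begin{equation}
e^{\pm i\omega qs^x/2}\,s^z\,e^{\mp i\omega qs^x/2}
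=s^z\cos\omega q\pm s^y\sin\omega q .
\end{equation}
Adding the two signs by Trotter's formula gives $e^{i\phi(q)s^z}$ for every
real cosine polynomial $\phi$. The Fej\'er means of an even periodic step
function converge to it boundedly almost everywhere, so such functions are
obtained as well. All these gates are strong limits of finite products of
pulses and kicks in the single quadrature $q$. Now take
$s^z=\ket e\!\bra e-\ket2\!\bra2$, where $\ket e$ is any logic state. On the
logic subspace the gate multiplies $\ket e$ by $e^{i\phi(q)}$ and leaves the
orthogonal state unchanged.

For a large constant $k_0$ and $l=1,2$, define the modular observables
\cite{GKP}
\begin{equation}
Z_l=\operatorname{sgn}\cos(k_0Q_l),\qquad
X_l=\operatorname{sgn}\cos(\pi P_l/k_0).
\end{equation}
The Fourier series of $Z_l$ contains only shifts of $P_l$ by odd multiples of
$k_0$. Hence $X_lZ_l=-Z_lX_l$. In the vacuum, the probability of $X_l=-1$ is at
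most that of $|P_l|>k_0/2$, which is at most $e^{-k_0^2/4}$. The following two
steps are a coherent version of the one-round protocols for nonlocal gates in
Ref.~\cite{Yu}.

Step (i): Using only $Q$ kicks and pulses, apply
\begin{equation}
V_l=\frac{1+Z_l}2+iM_l\,\frac{1-Z_l}2,\qquad l=1,2 .
\end{equation}
For example, $V_1=(i\sigma_1^x)^{(1-Z_1)/2}(\sigma_2^x)^{(1-Z_1)/2}$. In the
eigenbases of the Pauli operators, this is a product of the phase gates just
constructed.

Step (ii): Using only $P$ kicks and pulses, apply
\begin{equation}
V_l'=\frac{1+X_l}2+iM_l\,\frac{1-X_l}2,\qquad l=1,2 .
\end{equation}

Let $\ket+$ be any state of mode $l$ with $X_l=1$. Then $\ket-=Z_l\ket+$ has
$X_l=-1$, and
\begin{equation}
\ket+\ \xrightarrow{\ V_l\ }\
\frac{1+iM_l}2\ket++\frac{1-iM_l}2\ket-\ \xrightarrow{\ V_l'\ }\
e^{i\pi M_l/4}\,\frac{\ket++\ket-}{\sqrt2}.
\label{two}
\end{equation}
Operators with different $l$ commute. The two steps therefore perform the gate
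(\ref{iswap}) and leave the modes in a state independent of the input, up to
an error vector of norm at most $\sqrt2e^{-k_0^2/8}$.

Fix $\varepsilon>0$. Choose $k_0$, and then a finite list of $Q$ kicks, $P$
kicks and pulses, such that the ideal error in the state vector is below
$\sqrt\varepsilon/3$ for every input. This list does not depend on $N$.
Replacing $u=v=1/\sqrt2$ by the values in Eq.~(\ref{quad}) changes the final
state by less than $\sqrt\varepsilon/3$ once $r$ is large. All intermediate
ideal states are sums of boundedly many coherent states of bounded amplitude.
Their norms $\|\cdot\|_*$ are thus bounded uniformly in $r$, and
Eq.~(\ref{err}) bounds the remaining error by $C_\varepsilon we^{2r}$. It is
below $\sqrt\varepsilon/3$ if $e^{2r}=\zeta N$, with a small constant $\zeta$
that depends on $\varepsilon$ and $\mu$.

After the cancellations, the physical sequence is
\begin{equation}
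W(r)\ \longrightarrow\ \text{kicks and pulses}\ \longrightarrow\ W(-2r)\
\longrightarrow\ \text{kicks and pulses}.
\end{equation}
The final $W(r)$ has been omitted because it does not act on qubits 1 and 2.
By Eq.~(\ref{lam}), a kick of strength $\lambda$ lasts at most
$2\mu|\lambda|/(\sqrt\zeta\,G)$. Hence, for all large $N$, every input is
transferred with fidelity at least $1-\varepsilon$ in a time
\begin{equation}
\tau\le\frac{\frac32\ln N+C(\varepsilon,\mu)}{G}.
\label{optimal}
\end{equation}
This proves the second line of Eq.~(\ref{main}).

Three further properties are worth noting.

(i) All auxiliary qubits undergo the same single-qubit operations. Their
individual couplings need not be known, since the timings depend on them only
through $G$ and the bounds $g,\mu$.

(ii) The optimal procedure leaves the cavity excited, but the system can be
restored afterwards. In step (ii), also multiply the part with $X_l=-1$ by
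$i$. The final mode state in Eq.~(\ref{two}) then becomes
$e^{i\pi Z_l/4}\ket+$, and a third group of kicks, in $Q_l$, removes this phase.
Transfer and restoration together take $6r/G+O(1/G)=[3\ln N+O(1)]/G$.

(iii) The auxiliary qubits may carry data. Regard the four levels as a data
qubit times a flag that distinguishes $\{\ket0,\ket1\}$ from
$\{\ket2,\ket3\}$. The allowed average
$L_k=\pm\frac i2(\ket2\!\bra0+\ket3\!\bra1)$ acts on the flag alone. With no
initial pulse, the flags then form the amplifier of Sec.~II\,B, at the rate
$G/2$. Both procedures work with doubled amplification times, and the data
factors are untouched.

\head{IV. SPEED LIMIT FOR QIT}

We now prove the first line of Eq.~(\ref{main}). We will show that information
cannot leave qubit 1 before the time $\frac12\ln N/G$, and that it then needs
a further $\ln N/G$ to affect qubit 2. Both statements require a commutator
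bound with the exact growth rate $G$. We obtain it by smoothing the operator at
regular intervals. The smoothing hardly changes the operator, but it makes its
commutators grow at the classical rate.

Let $n=N+2$, and choose the unit of time so that $\sum_{k=1}^ng_k^2=1$. This
unit is $[1+O(1/N)]/G$, and $1/(\mu\sqrt n)\le g_k\le\mu/\sqrt n$. We work in
the frame that follows the pulses. With $(y_1,y_2)=(x,p)$,
\begin{equation}
H=\frac1{\sqrt2}\sum_{k,\beta}g_k\,y_\beta S_k^\beta,\qquad
S_k^1=L_k+L_k^\dagger,\quad S_k^2=i(L_k^\dagger-L_k).
\end{equation}
Put $(\tilde S_k^1,\tilde S_k^2)=(S_k^2,-S_k^1)$. For every real unit vector
$e$, the operators $e\cdot S_k$ and $e\cdot\tilde S_k$ have norm one.

\head{A. Equations for the commutators}

Regard the four levels as $\mathbb C^2\otimes\mathbb C^2$, and let
$2T^1,\dots,2T^{16}$ be the tensor products of two Pauli or identity matrices.
The $T^i$ form an orthonormal Hermitian basis. Write $T_k$ for the column of
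these operators on qubit $k$. A column $(Y_i)$ of operators has the norm
$\|\sum_iY_i^\dagger Y_i\|^{1/2}$.

We consider bounded operators $Y$ that act continuously on the Schwartz space
and have bounded commutators with $x$ and $p$. Define
\begin{equation}
\Lambda(Y)=\sum_\alpha\|[y_\alpha,Y]\|+\sum_kg_k\|[T_k,Y]\|,
\end{equation}
and let $\nabla Y$ be the single column made of all $[y_\alpha,Y]$ and all
$[T_k^i,Y]$. For matrices of operators, $\nabla$ acts on each entry. The
Leibniz rule gives
$\|\nabla(YY')\|\le\|\nabla Y\|\|Y'\|+\|Y\|\|\nabla Y'\|$.

Fix $\ell\ge1$ and consider times in $[0,\ell]$. In Secs.~IV\,A and IV\,B,
constants in $O(\cdot)$ depend only on $\ell$ and $\mu$, and $C$ denotes an
absolute constant. An operator with a time argument is now in the Heisenberg
picture of the propagator $U(t)$, while $\nabla$ always refers to time zero.
The equations of motion are
\begin{equation}
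\dot y=\sum_kg_kF_kT_k,\qquad
\dot T_k=g_k\sum_\beta y_\beta\Gamma_k^\beta,\qquad
\Gamma_k^\beta=\frac i{\sqrt2}[S_k^\beta,T_k]=iD_k^\beta T_k .
\label{eom}
\end{equation}
Here $F_k$ is the numerical $2\times16$ matrix defined by
$F_kT_k=\tilde S_k/\sqrt2$, and it has norm one. The numerical $16\times16$
matrices $D_k^\beta$ are Hermitian and have norm at most $C$. Since
$y(t)-y(0)$ is bounded, evolved single-qubit operators belong to the class of
operators just specified.

For a fixed $Y$, form the columns $z(t)=[y(t),Y]$ and $c_k(t)=[T_k(t),Y]$.
Equation (\ref{eom}) gives
\[
\dot z=\sum_kg_kF_kc_k,\qquad
\dot c_k=iH_k'c_k+g_k\sum_\beta z_\beta\Gamma_k^\beta,\qquad
H_k'=g_k\sum_\beta y_\beta D_k^\beta .
\]
The unbounded operator $H_k'$ is Hermitian and generates a unitary $R_k(t,s)$.
Explicitly, $R_k(t,0)=U(t)^\dagger\hat U_k(t)$, where $\hat U_k$ is the
propagator of the Schr\"odinger-picture operator $H-H_k'$. Therefore
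\begin{align}
c_k(t)&=R_k(t,0)c_k(0)
+g_k\int_0^tR_k(t,s)\sum_\beta z_\beta(s)\Gamma_k^\beta(s)\,ds,\label{c}\\
\dot z(t)&=d(t)+\int_0^t\sum_{k,\beta}g_k^2F_k(t)R_k(t,s)\,
z_\beta(s)\Gamma_k^\beta(s)\,ds,\label{z}
\end{align}
where $d(t)=\sum_kg_kF_k(t)R_k(t,0)c_k(0)$. The triangle inequality gives
$\|d\|\le\Lambda(Y)$, and the Cauchy-Schwarz inequality gives
$\|d\|\le\|\nabla Y\|$. Gronwall's inequality then yields
\begin{equation}
\|z(t)\|=O(\min\{\Lambda(Y),\|\nabla Y\|\}),\qquad
\Big\|\sum_kc_k(t)^\dagger c_k(t)\Big\|^{1/2}=O(\|\nabla Y\|).
\label{crude}
\end{equation}

The same estimates hold from any starting time and in both directions of time.
Apply them, starting at time $s$, to an operator $A_j(s)$ of qubit $j$ with
bounded norm. At that time $\Lambda=O(n^{-1/2})$, so Eq.~(\ref{c}) gives
\begin{equation}
\begin{split}
[y(t),A_j(s)]&=O(n^{-1/2}),\qquad[T_k(t),A_j(s)]=O(1/n)\quad(k\ne j),\\
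[T_j(t),A_j(s)]&=R_j(t,s)[T_j(s),A_j(s)]+O(1/n).
\end{split}
\label{local}
\end{equation}
In particular $\|\nabla A_j(s)\|=O(1)$. Integrating Eq.~(\ref{eom}) gives
$\|\nabla y(t)\|=O(\sqrt n)$, and hence $\|\nabla H_k'(t)\|=O(1)$. Using
Duhamel's formula for $R_k$, we obtain
\begin{equation}
\|\nabla\Gamma_k^\beta(s)\|=O(1),\qquad\|\nabla R_k(t,s)\|=O(1).
\label{tame}
\end{equation}

\head{B. The exact growth rate}

Let $h\ge1$ be a constant, to be chosen below, and let $\theta=h/n\le1/2$.
Define $\mathcal M$ as the average over the following independent random
conjugations. Each qubit is conjugated, with probability $\theta$, by a
uniformly chosen unitary $2T^i$. The cavity is conjugated by
$e^{i(\xi_1y_1+\xi_2y_2)}$, where the $\xi_\alpha$ are centered Gaussians of
variance $\theta$. Let $\mathcal M_k$ be the same map with qubit $k$ left out.
Then
\begin{equation}
[y_\alpha,\mathcal MA]=\mathcal M[y_\alpha,A],\qquad
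[T_k,\mathcal MA]=(1-\theta)\mathcal M_k[T_k,A].
\label{comm}
\end{equation}
Thus $\mathcal M$ increases neither $\|A\|$ nor any term of $\Lambda(A)$.
Adding the changes caused by the separate conjugations gives
\begin{equation}
\|\mathcal MA-A\|\le\sqrt\theta\sum_\alpha\|[y_\alpha,A]\|
+2\theta\sum_k\|[T_k,A]\|\le\frac{2\mu h}{\sqrt n}\Lambda(A).
\label{cost}
\end{equation}

The benefit of smoothing is an inequality of reverse Poincar\'e type
\cite{BGL}. Fix a unit vector $\varphi$, and let $\chi$ be the random vector
obtained by applying the randomly conjugated $A$ to $\varphi$. The centered
conditional means of $\chi$, each taken with respect to one of the independent
variables, are mutually orthogonal. Their variances therefore sum to at most
$\|A\|^2$. Gaussian integration by parts shows that the variance belonging to
$\xi_\alpha$ is at least $\theta\|[y_\alpha,\mathcal MA]\varphi\|^2$. With
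$A'=\mathcal M_kA$, the variance belonging to qubit $k$ is at least
\[
\frac{\theta(1-\theta)}{16}\sum_i\|(A'-4T_k^iA'T_k^i)\varphi\|^2
=\frac{\theta(1-\theta)}{4}\sum_i\|[T_k^i,A']\varphi\|^2 .
\]
Together with Eq.~(\ref{comm}), this proves
\begin{equation}
\|\nabla\mathcal MA\|\le C\theta^{-1/2}\|A\| .
\label{smooth}
\end{equation}
The same bound holds for $\mathcal M_k$, because the rows of qubit $k$
contribute at most $C\|A\|$.

Now take $\Lambda(A)=1$ and $Y=\mathcal MA$. By Eqs.~(\ref{comm}) and
(\ref{smooth}),
\[
\|\nabla z(0)\|+\sum_kg_k\|\nabla c_k(0)\|\le C\theta^{-1/2}.
\]
The quantity $\|\nabla z(t)\|$ is finite and locally bounded, since
$z(t)-z(0)$ is an integral of commutators of $Y$ with evolved single-qubit
operators. Apply $\nabla$ to Eq.~(\ref{z}). The Leibniz rule,
Eqs.~(\ref{crude}) and (\ref{tame}), and Gronwall's inequality give
$\|\nabla z(t)\|=O(\theta^{-1/2})$.

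Next use the second estimate in Eq.~(\ref{crude}) with $z_\beta(s)$ in place
of $Y$. It shows that the column over $k$ of the commutators
$[\Gamma_k^\beta(s),z_\beta(s)]$ has norm $O(\theta^{-1/2})$. We may therefore
move $z_\beta$ to the right of $\Gamma_k^\beta$ in Eq.~(\ref{z}). By the
Cauchy-Schwarz inequality, the error is
$(\sum_kg_k^4)^{1/2}O(\theta^{-1/2})=O(h^{-1/2})$. The product
$F_kR_k\Gamma_k^\beta$ that results is evaluated by the last relation in
Eq.~(\ref{local}). We arrive at
\begin{equation}
\dot z(t)=d(t)+\int_0^tK(t,s)z(s)\,ds+O(h^{-1/2}),\qquad
K_{\alpha\beta}(t,s)=\frac i2\sum_kg_k^2[S_k^\beta(s),\tilde S_k^\alpha(t)].
\label{volterra}
\end{equation}

The four entries of $K$ are Hermitian, and by Eq.~(\ref{local}) their mutual
commutators are $O(1/n)$. For real unit vectors $e,e'$ we also have
$\|\sum e_\alpha K_{\alpha\beta}e'_\beta\|\le1$. These facts imply
\begin{equation}
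\|K(t,s)\|\le1+o(1)\qquad(n\to\infty),
\label{K}
\end{equation}
uniformly in $s,t$, the couplings and the pulses. To see this, take any
sequence of such matrices with $n\to\infty$, and pass to the $C^*$-algebra of
bounded operator sequences modulo null sequences. There the entries commute,
so by Gelfand's theorem they are real continuous functions. At each point they
form a real matrix whose bilinear form is bounded by one, and whose norm is
therefore at most one. The norm in the quotient is the upper limit of the norms
along the sequence. This proves Eq.~(\ref{K}).

Choose $h=h(\ell,\mu)$ so that the error term in Eq.~(\ref{volterra}) has norm
at most one. Take $n$ so large that $\|K\|\le\rho^2$, with $\rho=1+1/\ell$.
Since $\|z(0)\|\le1$ and $\|d\|\le1$, comparison with the corresponding scalar
equation gives
\[
\|z(t)\|\le\cosh\rho t+(2/\rho)\sinh\rho t\le2e^{t+1}\qquad(0\le t\le\ell).
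\]
We insert this in Eq.~(\ref{c}) and restore the scale of $A$. For a propagator
$U$ of duration at most $\ell$, the operator $A^+=U(\mathcal MA)U^\dagger$ then
satisfies
\begin{equation}
\Lambda(A^+)\le Ce^\ell\Lambda(A),\qquad
\|[T_k,A^+]\|\le\|[T_k,A]\|+Cg_ke^\ell\Lambda(A).
\label{window}
\end{equation}
The essential point is that $C$ does not depend on $\ell$. The same bounds hold
with $U$ and $U^\dagger$ exchanged, because $U^\dagger$ is produced by the
reversed sequence with $L_k\to-L_k$.

Given $\delta>0$, choose $\ell$ such that $C\le e^{\delta\ell}$. Let $U$ now
have any duration $t$, and let $A_j$ act on qubit $j$, with $\|A_j\|\le1$. Split
the evolution $A_j\to U^\dagger A_jU$ into $\lceil t/\ell\rceil$ intervals, and
apply $\mathcal M$ before each. Call the resulting operator $\bar A$. Initially
$\Lambda\le C\mu/\sqrt n$, and each interval multiplies this bound by at most
$e^{(1+\delta)\ell}$. Summing the geometric series arising from
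Eqs.~(\ref{cost}) and (\ref{window}), we find, for all large $n$ and all
$k\ne j$,
\begin{equation}
\|\bar A-U^\dagger A_jU\|+\|[T_k,\bar A]\|+\frac{\|[a,\bar A]\|}{\sqrt n}
\le C_{\delta,\mu}\,\frac{e^{(1+\delta)t}}n .
\label{LR}
\end{equation}

\head{C. Bound on the transfer time}

Consider any sequence of procedures with $n\to\infty$ and durations
$\tau\le c\ln n$, where $c<3/2$. Choose $\delta$ such that $(1+\delta)c<3/2$.
Write the propagator as $U_2U_1$, where $U_1$ covers the first third of the
time. Then
\begin{equation}
e^{(1+\delta)\tau/3}/\sqrt n\to0,\qquad e^{2(1+\delta)\tau/3}/n\to0 .
\label{split}
\end{equation}

Let $\ket\Xi$ be the initial state of everything except qubit 1, and let
$\Pi=\ket\Xi\!\bra\Xi$. With $\Pi_k=1-\ket0_k\!\bra0$, we have
$1-\Pi\le a^\dagger a+\sum_{k\ne1}\Pi_k$ and $a\Pi=\Pi_k\Pi=0$. Apply
Eq.~(\ref{LR}) to $U_1$ and an operator $A_1$ of qubit 1. It gives
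\[
\|(1-\Pi)\bar A\Pi\|^2\le\|[a,\bar A]\|^2
+\sum_{k\ne1}\|[\Pi_k,\bar A]\|^2\to0 .
\]
Hence, uniformly for $\|A_1\|\le1$ and for all states $\ket\psi$ of the four
levels of qubit 1,
\begin{equation}
U_1^\dagger A_1U_1\ket\psi\ket\Xi=[\Phi(A_1)\ket\psi]\ket\Xi+o(1),\qquad
\Phi(A_1)=\bra\Xi U_1^\dagger A_1U_1\ket\Xi .
\label{Phi}
\end{equation}
Pass to a subsequence along which $\Phi$ converges. The limit preserves the
identity and adjoints, and by Eq.~(\ref{Phi}) it is multiplicative. Since the
algebra of $4\times4$ matrices is simple, the limit is an automorphism. For any
two inputs $\psi,\psi'$ there is thus a unitary $A_1$ on qubit 1 such that
\begin{equation}
U_1\ket{\psi'}\ket\Xi=A_1U_1\ket\psi\ket\Xi+o(1).
\label{still}
\end{equation}

Now apply Eq.~(\ref{LR}) to $U_2$ and any projector $A_2$ on qubit 2. By
Eq.~(\ref{split}), $\|[A_1,U_2^\dagger A_2U_2]\|\to0$. Together with
Eq.~(\ref{still}), this shows that the two inputs give the same probability for
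$A_2$, up to $o(1)$. The error is uniform in $\psi,\psi'$ and $A_2$.

The final state of qubit 2 therefore becomes independent of the input in trace
norm, and the average fidelity is at most $1/2+o(1)$. This holds along a
subsequence of every sequence of procedures, so $\limsup F_N\le1/2$. Doing
nothing gives $1/2$, which completes the proof of Eq.~(\ref{main}). The argument
also shows that not even a classical bit can be sent in this time.

\head{V. POSSIBLE EXPERIMENTAL IMPLEMENTATION}

Equation (\ref{explicit}) indicates how many qubits suffice for a gain. Take
equal couplings and a fidelity of $0.99$. For $N=10^4$, $10^5$ and $10^6$ it
gives $g\tau\le2.14$, $0.74$ and $0.26$, respectively. These values should be
compared with $g\tau=\pi$ in Ref.~\cite{Yang} and with the single-excitation
optimum $\pi/\sqrt2\approx2.22$. For example, with $g=10^5\,{\rm s}^{-1}$ and
$N=10^6$ we have $G=10^8\,{\rm s}^{-1}$. The transfer then takes at most
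$2.6\,\mu$s, instead of $31\,\mu$s or $22\,\mu$s. We have not evaluated the
additive constant in Eq.~(\ref{optimal}), so the advantage of the second
procedure over the first is established only for large $N$.

The rotating-wave approximation requires $G$ to be small compared with the
transition frequencies, and the pulses and their switching must be fast
compared with $G$. The method is thus suited to many weakly coupled qubits. It
does not apply at the very strong single-qubit coupling used in the numerical
example of Ref.~\cite{Yang}.

Our results concern evolution without dissipation. The cavity holds of order
$e^{2r}$ photons during the operation. Decay can be neglected if
$\kappa e^{2r}\tau\ll1$ and $N\gamma\tau\ll1$, where $\kappa$ is the photon loss
rate and $\gamma$ is the decoherence rate of one qubit. These conditions are
much stricter than those for two qubits, and we do not claim a higher fidelity
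in present devices. The experiment of Ref.~\cite{Kakuyanagi} involved about
$4300$ flux qubits, but without the common resonance and the control assumed
here.

\head{VI. CONCLUSION}

The other qubits in a cavity can serve as a reversible amplifier for QIT
between two four-level flux qubits. With resonant interactions alone, this
shortens the transfer from a time of order $1/g$ to $(3/2+o(1))\ln N/G$, and no
pulse sequence has a smaller leading coefficient. Two questions remain open.
One is the best coefficient when the cavity and the auxiliary qubits must also
be restored, which by our results lies between $3/2$ and $3$. The other is the
best procedure in the presence of loss.

\end{document}
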